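\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Slopes by unzipping]{Iterated splitting slopes by unzipping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 57M25}


\keywords{knot, tunnel, slope, torus knot, splitting, theta-curve, 2-bridge}

\begin{abstract}
The iterated splitting construction of Cho and McCullough starts from the
middle tunnel of a torus knot and produces eight kinds of sequences of
tunnels of $(1,1)$-knots. We give a short, self-contained proof of their
formulas for the slopes of these tunnels. All eight kinds, including their
initial steps, are repetitions of one move on a $\theta$-curve, and the
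slopes are governed by one recurrence for a single integer. For the
semisimple tunnels of $2$-bridge knots, the recurrence reduces to a rule of
signs.
\end{abstract}

\maketitle

\section*{Introduction}

A tunnel of a knot in $S^3$ is an arc attached to the knot so that the
resulting graph has a genus-$2$ handlebody as its exterior. S. Cho and
D. McCullough~\cite{CMtree} showed that each tunnel is built from the tunnel
of the trivial knot by a unique sequence of ``cabling constructions''. Each
cabling has a rational slope, and the slopes, together with a sequence of
binary invariants, determine the tunnel. The last slope is a version of an
earlier invariant of M. Scharlemann and A. Thompson~\cite{ST}.

The slopes are known for the tunnels of $2$-bridge knots~\cite{CMtree} and
torus knots~\cite{CMtorus}. For an individual tunnel they can be found from a
Heegaard diagram by an algorithm of K. Ishihara~\cite{Ishihara}, and for a
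$(1,1)$-tunnel from a braid description~\cite{CMsemisimple}. An example of
H. Goda, C. Hayashi, and Ishihara led Cho and McCullough to four
``splitting'' constructions on the middle tunnel of a torus
knot~\cite{CMsplitting}. In~\cite{CMiterated} they continued each splitting
in two ways to an infinite sequence of cablings, and their main theorem gives
the slopes in all eight cases.

The only proof of that theorem known to us is the original one. It rests on
two slope calculations from~\cite{CMsplitting}, which also supply the slope
of the initial splitting. For the later steps it determines the homology
class of each successive knot in a thickened torus. This takes one induction
for the first kind of sequence and another for the second, and the other six
kinds are left to analogy.

In this paper we treat every step of every sequence at once, without
determining those homology classes. Section~\ref{sec:slope} obtains the local
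slope formula from the definition, by one shear of the plane.
Section~\ref{sec:unzip} describes the construction by a single move, which
pushes a cycle of a $\theta$-curve off to a new level and bands it back on. A
splitting is just the first application of the move, and the move itself
supplies the orientations needed for the next step. In
Section~\ref{sec:invariants} we find that the slopes are $2L_k+1/n_k$, where
\[ L_{k+1}=f+(-1)^{1+n_k}L_k\ . \]
Here $n_k$ is the number of half-twists in the $k$th band, and $f$ is the
framing that the torus gives to the repeated cycle. The eight cases differ
only in the values of $f$ and $L_0$. Section~\ref{sec:2bridge} illustrates
the recurrence with $2$-bridge knots.

Several ingredients come from earlier work. The statement of
Proposition~\ref{prop:slope} combines Propositions~5.1 and~6.1
of~\cite{CMsplitting}. We locate the slope-$0$ disk as is done there, and
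then use the familiar action of twists on slopes that underlies
J. H. Conway's calculus of rational tangles~\cite{Conway}. The effect of the
parity of $n_k$ on orientations was observed in~\cite{CMiterated}. The first
half of our move is the unzip operation on knotted trivalent graphs, described
by D. Thurston~\cite{Thurston}, except that an arc is left joining the two
strands. Our contribution is the reduction to one move and one scalar
recurrence.

From the theory of tunnels the proof needs only definitions and the standard
notation for middle tunnels, and we recall these as they arise. Numbered
references to the papers of Cho and McCullough are to the arXiv versions.

\section{The slope calculation}
\label{sec:slope}

We take the definitions from~\cite[Sections 2--4]{CMtorus}. A tunnel is
represented by a nonseparating disk $E$ in an unknotted genus-$2$ handlebody
$H\subset S^3$, and its knot $K_E$ is the core of $H$ cut along $E$. Cutting
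$H$ along a pair of disjoint, nonparallel, nonseparating disks leaves a ball
$B$ that meets $\partial H$ in a four-holed sphere. A \textit{slope disk} for
the pair is a disk in $B$ whose boundary lies in this surface and has two
holes on each side.

Let $D$ be a nonseparating slope disk, and let $\sigma$ be
\textit{perpendicular} to $D$, that is, a separating slope disk meeting $D$
in one arc. Draw $B$ as a square pillow with the holes at its corners, with
$D$ vertical and $\sigma$ horizontal. The surface of the pillow is the
quotient of $\R^2$ by the maps $z\mapsto \pm z+2w$, $w\in\Z^2$, and its front
face, seen from outside, is the unit square. The boundary of any slope disk
can be straightened so that it lifts to parallel lines. Their slope is the
slope of the disk \textit{in $(D,\sigma)$-coordinates.} Two shears of the
plane give the twists of the pillow:
\begin{align*}
(x,y)&\mapsto(x+y,y)&&\text{is a right-handed half-twist along $\sigma$,}\\
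(x,y)&\mapsto(x,y+x)&&\text{is a left-handed half-twist along $D$.}
\end{align*}
The senses differ because the first moves the front face to the right as one
goes up, while the second moves it up as one goes to the right.

By the \textit{cores} of $\sigma$ we mean the core circles of the two solid
tori into which it cuts $H$. The perpendicular disks differ from one another
by full twists along $D$, and $D^0$ is the one whose cores have linking number
$0$. A cabling construction keeps the pair and replaces $D$ by another
nonseparating slope disk $\gamma$. Its \textit{slope,} also called the slope
of $\gamma$, is the slope of $\gamma$ in $(D,D^0)$-coordinates. For the first
nontrivial cabling of a tunnel, the invariant that is recorded is the
\textit{simple slope,} the class in $\Q/\Z$ of the reciprocal of this number.

We sign linking numbers as in~\cite[Section 5]{CMsplitting}, so that a
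right-handed full twist in two parallel, equally directed strands contributes
$-1$.

Orient the cores of $\sigma$ to cross $D$ in the same direction, and let $L$
be their linking number. Then $L$ right-handed full twists along $D$ make the
linking number $0$, so they carry $\sigma$ to $D^0$. The inverse twist takes
$(D,D^0)$ to $(D,\sigma)$, so the $(D,D^0)$-slope of any disk is the
$(D,\sigma)$-slope of its image. This inverse is the shear
$(x,y)\mapsto(x,y+2Lx)$, which adds $2L$ to every slope. Since $n$
right-handed half-twists along $\sigma$ take the direction $(0,1)$ of $D$ to
$(n,1)$, we have proven the following.

\begin{proposition}\label{prop:slope}
Let $\sigma$ be perpendicular to $D$, and let $L$ be the linking number of its
cores, oriented to cross $D$ in the same direction. For $n\neq0$, the disk
obtained from $D$ by $n$ right-handed half-twists along $\sigma$ has slope
$2L+1/n$ in $(D,D^0)$-coordinates.
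\end{proposition}

\section{The unzipping construction}
\label{sec:unzip}

Let $T\times\R$ be an open product neighborhood of a standard torus
$T=T\times\{0\}$ in $S^3$, with the second coordinate increasing upward. The
meridian $m$ of $T$ bounds a disk below $T$, and the longitude $\ell$ bounds a
disk above it. As in~\cite{CMsplitting}, they are oriented so that
$\Lk(m\times\{1\},\ell\times\{0\})=1$, and homology classes are written in the
ordered basis $\ell,m$. The two disks show that the other three pairings of an
upper basis curve with a lower one vanish. Hence, if a cycle $Z$ of class
$(z_1,z_2)$ lies above some level and a cycle $W$ of class $(w_1,w_2)$ lies
below it, then
\begin{equation}\label{eq:link}
\Lk(Z,W)=z_2w_1\ .
\end{equation}

Choose one of the two vertical directions and call it \textit{forward.} The
move applies to a pair $(X,C)$ of oriented knots in $T\times\R$ such that
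\begin{enumerate}
\item[(i)] $X\cup C$ is a $\theta$-curve with regular neighborhood $H$, and
the orientations of $X$ and $C$ agree on their common edge $e$, and
\item[(ii)] $C$ lies in a level, and no point of $X$ is forward of that level.
\end{enumerate}
Of the three disks of $H$ dual to the edges, let $D$ be the one that meets
$e$, and let $D_X$ and $D_C$ be the ones whose knots are $X$ and $C$.

First we unzip $e$. Translate $C$ forward to a copy $C'$. Let $R$ be the
rectangle swept out by $e$, and let $v$ be its vertical midline. Collapsing
$R$ from its forward edge turns $X\cup R\cup C'$ into the original
$\theta$-curve with the edge $C-e$ pushed forward. Collapsing $R$ from its two
vertical sides gives $X\cup v\cup C'$ instead. So after an isotopy, $H$ is a
regular neighborhood of $X\cup v\cup C'$. The disks $D_C$ and $D_X$ are now
meridian disks of the tubes about $X$ and $C'$ respectively, and $D$ cuts
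across $R$ along $v$. The cocore $\sigma$ of the tube about $v$ is
perpendicular to $D$. Its cores are $X$ and $C'$, and by~(i) they cross $D$ in
the same direction.

Next, widen $v$ to a narrow band with $n\neq0$ right-handed half-twists, and
let $X'$ be the band sum of $X$ and $C'$. The disk $\gamma$ that cuts across
the band along $v$ is obtained from $D$ by $n$ right-handed half-twists along
$\sigma$, and $K_\gamma=X'$. The move is the cabling that keeps
$\{D_X,D_C\}$ and replaces $D$ by~$\gamma$.

Orient $X'$ to agree with $C'$ on their common arc. Collapsing the band from
its end on $X$ shows that $H$ is a regular neighborhood of $X'\cup C'$, so
$(X',C')$ again satisfies (i) and~(ii). Its disks are $D_{X'}=\gamma$ and
$D_{C'}=D_C$, and the disk to be replaced next is $D_X$. Given nonzero
integers $n_0,n_1,\ldots\,$, we can therefore start with $(X_0,C_0)=(X,C)$ and
repeat the move. Step $k$ joins $X_k$ to $C_{k+1}$ by a band with $n_k$
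half-twists, and produces a tunnel $\gamma^k_{n_k}$ of $X_{k+1}$. The disk
$D_C$ is retained throughout.

Now let $\tau$ be the middle tunnel of a torus knot, with principal pair
$\{\lambda,\rho\}$. The $\theta$-curve dual to $\{\lambda,\rho,\tau\}$ lies in
$T$. In the notation of~\cite{CMsplitting,CMiterated}, its cycles are the torus
knots
\[ K_\rho=T_{p,q},\qquad K_\lambda=T_{r,s},\qquad K_\tau=T_{p+r,q+s}, \]
where $ps-qr=\pm1$, and we orient them to represent the indicated classes. The
first homology of the $\theta$-curve maps isomorphically to $H_1(T)$, so
$K_\tau=K_\rho+K_\lambda$ as $1$-cycles. Thus $K_\tau$ agrees in direction with
each of the other two along their common edge. We may take either one of $X$
and $C$ to be $K_\tau$, take the other to be $K_\rho$ or $K_\lambda$, and take
either direction to be forward.

These eight choices are the eight \textit{iterated splitting sequences}
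of~\cite{CMiterated}. For $(X,C)=(K_\tau,K_\rho)$, step $0$ is the
drop-$\rho$ or lift-$\rho$ splitting according as forward is down or up, and
the later steps form the iteration that retains $\rho$. In the downward case,
Figure~6(b) of~\cite{CMiterated} shows $X_1\cup C_1$, Figure~6(c) the result of
unzipping, and Figure~6(d) the next band sum. Interchanging $X$ with $C$ and
reversing the direction changes the initial complex $X\cup R\cup C'$ only by a
vertical translation. So it gives the same splitting, followed by the
iteration that retains $\tau$ and adds copies of $K_\tau$ on the opposite side,
as in Figure~7 of~\cite{CMiterated}. The four sequences with $\lambda$ in place
of $\rho$ are named in the same way.

This identification does not depend on how the isotopies in those figures are
drawn. A perpendicular disk is determined by the linking number of its cores.
Once the cores lie on prescribed sides of a level, \eqref{eq:link} determines
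that number from their homology classes, which twisting along $D$ does not
change.

\section{The slope invariants of the iterations}
\label{sec:invariants}

Fix any of the sequences, and put
\[ L_k=\Lk(X_k,C_{k+1}),\qquad f=\Lk(C_k,C_{k+1}),\qquad
\epsilon(k)=(-1)^{1+n_k}. \]
The $C_k$ are successive translates of one curve, so $f$ does not depend on
$k$. By Proposition~\ref{prop:slope}, the slope of $\gamma^k_{n_k}$ is
$2L_k+1/n_k$.

View the band of step $k$ with $X_k$ and $C_{k+1}$ both running from left to
right. The knot $X_{k+1}$ follows $C_{k+1}$, so it enters the band at a left
corner. It reaches $X_k$ at the right corner if $n_k$ is odd, and at the left
corner if $n_k$ is even. It then traverses $X_k$ positively in the first case
and negatively in the second. Thus $X_{k+1}$ is homologous to
$C_{k+1}+\epsilon(k)X_k$ in the union of these two knots and the band. That
union is disjoint from $C_{k+2}$, and $C_{k+2}$ slides back to $C_{k+1}$
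without meeting $X_k$. Taking linking numbers with $C_{k+2}$ gives
\begin{equation}\label{eq:recurrence}
L_{k+1}=f+\epsilon(k)L_k\ .
\end{equation}

To write the solution, we use the numbers
\[ a(k)=\prod_{i=0}^{k-1}\epsilon(i)\qquad\text{and}\qquad
A(k)=1+\sum_{j=0}^{k-1}\;\prod_{i=j}^{k-1}\epsilon(i) \]
of~\cite{CMiterated}, with $a(0)=A(0)=1$. Since $a(k+1)=\epsilon(k)a(k)$ and
$A(k+1)=1+\epsilon(k)A(k)$, the solution is
\[ L_k=A(k)f+a(k)(L_0-f)\ . \]
Let $C$ have class $(c_1,c_2)$, and let the third cycle $X-C$ of the initial
$\theta$-curve have class $(d_1,d_2)$. By~\eqref{eq:link}, $f=c_1c_2$, and
$L_0-f=\Lk(X-C,C_1)$ is $c_1d_2$ or $c_2d_1$ according as forward is down or
up. This proves the following result, which is Theorem~3.1
of~\cite{CMiterated}. The rows of the table are obtained by substitution, and
appear in the same order as there.

\begin{theorem}[Cho--McCullough]\label{thm:slopes}
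For $k\geq0$, write $A=A(k)$ and $a=a(k)$. In an iterated splitting sequence
for $T_{p+r,q+s}$, the tunnel $\gamma^k_{n_k}$ has slope
\[ 2c_1(Ac_2+ad_2)+1/n_k\qquad\text{or}\qquad 2c_2(Ac_1+ad_1)+1/n_k \]
according as forward is down or up. Explicitly:
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\upshape
\begin{tabular}{|c|c|c|c|c|}
\hline
splitting & $C$ & forward & $(d_1,d_2)$ & slope of $\gamma^k_{n_k}$\\
\hline\hline
drop-$\rho$ & $K_\rho$ & down & $(r,s)$ & $2p\,(Aq+as)+1/n_k$\\
drop-$\rho$ & $K_\tau$ & up & $-(r,s)$ & $2(q+s)(Ap+(A-a)r)+1/n_k$\\
drop-$\lambda$ & $K_\lambda$ & down & $(p,q)$ & $2r\,(As+aq)+1/n_k$\\
drop-$\lambda$ & $K_\tau$ & up & $-(p,q)$ & $2(q+s)(Ar+(A-a)p)+1/n_k$\\
lift-$\rho$ & $K_\rho$ & up & $(r,s)$ & $2q\,(Ap+ar)+1/n_k$\\
lift-$\rho$ & $K_\tau$ & down & $-(r,s)$ & $2(p+r)(Aq+(A-a)s)+1/n_k$\\
lift-$\lambda$ & $K_\lambda$ & up & $(p,q)$ & $2s\,(Ar+ap)+1/n_k$\\
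lift-$\lambda$ & $K_\tau$ & down & $-(p,q)$ & $2(p+r)(As+(A-a)q)+1/n_k$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

No assumption was made on the signs of $p$, $q$, $r$, $s$, or the $n_k$. For
example, the Goda-Hayashi-Ishihara tunnel comes from the lift-$\lambda$
splitting with $(p,q)=(1,-1)$, $(r,s)=(2,-3)$, and $n_0=-1$. The seventh row
with $k=0$ gives slope $-19$, the value found in~\cite{CMsplitting}.

\section{Two-bridge knots}
\label{sec:2bridge}

When $f=0$, the recurrence can only change the sign of $L_k$. This accounts for
the agreement with the slopes of $2$-bridge tunnels that was found
in~\cite[Section 4]{CMiterated}.

Consider the $2$-bridge position with continued fraction
$[2\alpha_d,2\beta_d,\ldots,2\alpha_0,2\beta_0]$, where $\alpha_i=\pm1$ and
$\beta_0\neq0$. Put $\alpha_{-1}=-1$ and
\[ n_i=2\beta_i+(\alpha_i+\alpha_{i-1})/2\qquad(0\leq i\leq d), \]
the expansion being taken so that these are nonzero. In this notation,
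\cite[Proposition~10.4]{CMsemisimple} says that the upper semisimple tunnel has
simple slope $[n_0/(2n_0+1)]$, followed by the slopes $-2\alpha_{i-1}+1/n_i$
for $1\leq i\leq d$.

Perform the downward iteration with $X=T_{1,1}$, $C=T_{1,0}$, and these $n_i$.
Then $f=0$ and $L_0=1=-\alpha_{-1}$. Since $n_i$ is odd exactly when
$\alpha_i=\alpha_{i-1}$, we have $\epsilon(i)=\alpha_i\alpha_{i-1}$,
and~\eqref{eq:recurrence} gives $L_i=-\alpha_{i-1}$ for all $i$. The first slope
is $2+1/n_0$, whose reciprocal is $n_0/(2n_0+1)$, and the later ones are
$-2\alpha_{i-1}+1/n_i$. So the iteration has the same slope invariants as the
semisimple tunnel.

\bibliographystyle{amsplain}

\begin{thebibliography}{9}

\bibitem{CMtree} S. Cho and D. McCullough, The tree of knot tunnels,
\textit{Geom. Topol.} 13 (2009), 769--815.

\bibitem{CMtorus} S. Cho and D. McCullough, Cabling sequences of tunnels of
torus knots, \textit{Algebr. Geom. Topol.} 9 (2009), 1--20, arXiv:0812.1389.

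\bibitem{CMsemisimple} S. Cho and D. McCullough, Semisimple tunnels,
\textit{Pacific J. Math.} 258 (2012), no.~1, arXiv:1006.5232.

\bibitem{CMsplitting} S. Cho and D. McCullough, Middle tunnels by splitting,
\textit{Tohoku Math. J.} (2) 64 (2012), 469--488, arXiv:1108.3425.

\bibitem{CMiterated} S. Cho and D. McCullough, Iterated splitting and the
classification of knot tunnels, \textit{J. Math. Soc. Japan} 65 (2013),
671--686, arXiv:1108.3671.

\bibitem{Conway} J. H. Conway, An enumeration of knots and links, and some of
their algebraic properties, in \textit{Computational Problems in Abstract
Algebra,} Pergamon, Oxford, 1970, 329--358.

\bibitem{Ishihara} K. Ishihara, An algorithm for finding parameters of tunnels,
\textit{Algebr. Geom. Topol.} 11 (2011), 2167--2190.

\bibitem{ST} M. Scharlemann and A. Thompson, Unknotting tunnels and Seifert
surfaces, \textit{Proc. London Math. Soc.} (3) 87 (2003), 523--544.

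\bibitem{Thurston} D. P. Thurston, The algebra of knotted trivalent graphs and
Turaev's shadow world, arXiv:math/0311458.

\end{thebibliography}

\end{document}
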